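\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{\mathbb T}
\newcommand{\Disc}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\J}{\mathcal J}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bH}{{\bf H}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bF}{{\bf F}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title{The Inozemtsev model for complex nome}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the commuting operators of the $BC_N$ Inozemtsev model on the whole disc $|p|<1$ of the nome. For every $p$, the Hilbert space splits unconditionally into joint invariant subspaces of bounded dimension. Outside a closed countable set, the joint eigenfunctions form a Riesz basis that depends holomorphically on $p$ in operator norm. In particular, all perturbation series converge in one disc.
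\end{abstract}
\maketitle

\section{Introduction}

Inozemtsev's $N$-particle model of type $BC_N$ \cite{Ino} is defined by the operator
\begin{align*}
H(p)={}&-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+\sum_{j=1}^N\sum_{r=0}^3 l_r(l_r+1)\wp(x_j+\omega_r)\\
&+2l(l+1)\sum_{i<j}\bigl(\wp(x_i-x_j)+\wp(x_i+x_j)\bigr).
\end{align*}
The periods of $\wp$ are $1$ and $\tau$, and $(\omega_0,\dots,\omega_3)=(0,\frac12,-\frac{1+\tau}2,\frac\tau2)$. The nome $p=e^{\pi\ii\tau}$ ranges over the open unit disc $\Disc$. Throughout, $l,l_0,l_1>-1$ and $l_2,l_3\in\C$.

The operator $H=H_1$ is one of $N$ commuting operators $H_k$ with leading terms $(-1)^k\sum_j(\partial/\partial x_j)^{2k}$ \cite{OOS,Osh,EFMV}. At $p=0$ their joint eigenfunctions $v_\lambda$ are given by the $BC_N$ Jacobi polynomials and are indexed by partitions $\lambda$.

Takemura \cite{Tak} proved that, for real couplings with $l,l_0,l_1\ge0$, the eigenvalues and a complete orthonormal system of eigenfunctions of $H(p)$ are real-holomorphic on $-1<p<1$. Hence each perturbation series converges in some disc, which may depend on $\lambda$. He left the perturbation theory of $H_2,\dots,H_N$ as an open problem.

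The method there is that of Komori and Takemura \cite{KT}, who also treated the higher operators in type $A$. For rational couplings they found one interval of $p$ on which the groups of eigenvalues of $H$ stay apart. This does not control branching inside a group at complex $p$. Related results are the explicit series of Langmann \cite{Lan}, the Bethe Ansatz at integer couplings \cite{CEO}, and the convergence of individual perturbative eigenfunctions of the Ruijsenaars operators \cite{LNS}.

For non-real $p$ the operator $H(p)$ is not selfadjoint. The classical theorems on bounded perturbations \cite{Kat,Mar} then give a basis with parentheses only for $N\le2$, and they bound the size of the parentheses only for $N=1$.

In this paper we treat all $N$, all the operators $H_k$ and all $p\in\Disc$. The $H_k(p)$ form holomorphic families of type (A) on $\Disc$ (Proposition \ref{typeA}), which settles Takemura's problem. Our main results concern all states at once.
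\begin{itemize}
\item For every $p\in\Disc$, the Hilbert space is an unconditional direct sum of joint invariant subspaces of uniformly bounded dimension (Theorem \ref{blocks}).
\item The set $\Sigma$ of nomes for which there is no Riesz basis of joint eigenfunctions is closed and countable. It does not contain $0$, and for real couplings it misses $(-1,1)$. Away from $\Sigma$ the joint spectrum is simple, and one norm-holomorphic family of bounded invertible operators diagonalizes all the $H_k(p)$ (Theorem \ref{main}).
\item All eigenvalues and eigenfunctions are holomorphic on one domain, the unit disc with countably many radial slits removed. Their series converge in a disc independent of $\lambda$ (Corollary \ref{conv}).
\end{itemize}
The set $\Sigma$ can be infinite, so it cannot be left out of these statements. To our knowledge the three results are new for $N\ge2$.

The eigenvalues of $H$ alone are too crowded for uniform estimates. We use the whole commuting family to build bounded operators that isolate a fixed number of states near any given $\lambda$. We then let gaps of $\lambda$ tend to infinity. Only countably many limit models arise, and this is the reason that $\Sigma$ is countable.

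Section \ref{sect:trig} concerns the trigonometric model and its asymptotics along walls. Section \ref{sect:ops} gives a normal form for the commuting operators. The main results are proved in section \ref{sect:pert}, and section \ref{sect:comm} contains an example and some questions.

\section{Trigonometric model}\label{sect:trig}

Put $\T=\R^N/\Z^N$, $e^\mu(x)=\exp(2\pi\ii\,\mu\cdot x)$ and $\partial_j=(2\pi\ii)^{-1}\partial/\partial x_j$. Write $|\mu|=\max_j|\mu_j|$, $g=l+1$ and $g_r=l_r+1$. Let $R^+$ consist of the roots $\epsilon_i\pm\epsilon_j$ $(i<j)$, $\epsilon_j$ and $2\epsilon_j$, with multiplicities $g_\alpha=g$, $g_0-g_1$ and $g_1$ respectively. Let $W$ be the Weyl group, with reflections $s_\alpha$.

Let $I$ be a subset of the simple roots $\epsilon_1-\epsilon_2,\dots,\epsilon_{N-1}-\epsilon_N,\epsilon_N$. Let $R_I^+$ be the set of positive roots in its span and $W_I$ the corresponding group. Set
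\begin{gather*}
\M_I=\{\kappa\in\Z^N:\alpha\cdot\kappa\ge0\ \text{for }\alpha\in I\},\qquad
\rho^I=\tfrac12\sum_{\alpha\in R_I^+}g_\alpha\alpha,\\
\Phi_I=\prod_{\alpha\in R_I^+}|1-e^{-\alpha}|^{g_\alpha},\qquad
D_j^I=\partial_j+\sum_{\alpha\in R_I^+}\frac{g_\alpha\alpha_j}{1-e^{-\alpha}}(1-s_\alpha)-\rho_j^I .
\end{gather*}
Let $\bK_I=L^2(\T,\Phi_I^2dx)$, and let $\be_I$ be the orthogonal projection onto the subspace $\bH_I$ of $W_I$-invariants. We omit $I$ when it contains all simple roots. Thus $\M$ is the set of partitions with at most $N$ parts.

Multiplication by the ground state identifies $\bH$ with the Hilbert space of \cite{Tak}, and we conjugate all operators accordingly. Then
\[
H(p)=H_T+V(p),\qquad H_T=4\pi^2\sum_jD_j^2\quad\text{on }\bH,
\]
where $V$ is multiplication by a function holomorphic near $\T\times\Disc$.

Let $\mu^+$ be the point of $W_I\mu$ in $\M_I$. Write $\mu'\le\mu$ if $\mu-\mu'$ is a sum of roots from $I$. Write $\mu'\prec\mu$ if $\mu'^+<\mu^+$, or if $\mu'^+=\mu^+$ and $\mu'>\mu$.

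\begin{prop}[\cite{Che}, {\cite[\S2]{Opd}}]\label{jacobi}
The $D_j^I$ commute and are symmetric on $C^\infty(\T)\subset\bK_I$. There is an orthogonal basis $\{F^I_\mu\}_{\mu\in\Z^N}$ of $\bK_I$ such that $F_\mu^I-e^\mu$ lies in the span of $\{e^{\mu'}\}_{\mu'\prec\mu}$ and $F^I_\mu$ is orthogonal to that span. The joint eigenvalue of $D^I$ on $F^I_\mu$ is
\[
\mu+\tfrac12\sum_{\alpha\in R_I^+}g_\alpha\sgn(\alpha\cdot\mu)\,\alpha\in W_I(\mu^++\rho^I),\qquad \sgn0:=-1 .
\]
\end{prop}

The proof uses triangularity, integration by parts and the strict dominance of $\rho^I$. It needs only $g,g_0,g_1>0$.

For $\kappa\in\M_I$ let $\bF^I_\kappa$ be the span of the $F_\mu^I$ with $\mu\in W_I\kappa$. The sum of the $\bF^I_{\kappa'}$ with $\kappa'\le\kappa$ is the span of the $e^\mu$ with $\mu^+\le\kappa$. Hence $\bF_\kappa^I$ is $W_I$-stable, and its invariants are spanned by one unit vector $v^I_\kappa$. These vectors form an orthonormal basis of $\bH_I$, and we write operators as matrices in this basis. An invariant polynomial $q(D^I)$ acts on $\bF^I_\kappa$ as the scalar $q(\kappa+\rho^I)$.

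For $\eta>0$ let $\Sch$ be the Banach algebra of matrices with finite norm
\[
\|X\|_\Sch=\max\Bigl\{\sup_\mu\sum_\lambda|X_{\mu\lambda}|e^{\eta|\mu-\lambda|},\ \sup_\lambda\sum_\mu|X_{\mu\lambda}|e^{\eta|\mu-\lambda|}\Bigr\}.
\]
This norm dominates the operator norms on $\ell^2$ and $\ell^\infty$. Elements of $\Sch$ are also bounded on $\ell^2$ with any polynomial weight.

\begin{lem}\label{decay}
{\rm(i)} A vector of $\bH_I$ is smooth if and only if its coefficients decay faster than every power. It is real-analytic if they decay exponentially.

{\rm(ii)} Let $b$ be bounded and holomorphic in a strip $|\mathrm{Im}\,x|<\delta$ around $\T$, and let $f$ be a bounded function on $\R^N$. For small $\eta$, depending on $\delta$, the operator $\be\,b\,f(D)$ on $\bH$ satisfies $\|\be\,b\,f(D)\|_\Sch\le C\sup|b|\sup|f|$.
\end{lem}

\begin{proof}
(i) The frequencies of $v_\kappa^I$ have Euclidean length at most that of $\kappa$, and $v^I_\kappa$ is orthogonal to every $e^\mu$ with shorter $\mu$. So smooth functions have rapidly decaying coefficients. By Bernstein's inequality, $|v^I_\kappa|$ exceeds half its maximum on a ball of radius $c/(1+|\kappa|)$. The $\Phi_I^2$-measure of this ball is at least a negative power of $2+|\kappa|$. Hence $\max_\T|v_\kappa^I|$ grows at most polynomially. On a strip of width $\delta$ the maximum is larger by at most $e^{C\delta|\kappa|}$. The remaining claims follow.

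(ii) We have $(\gamma+\nu)^+\le\gamma^++\nu^+$. So $\langle e^\nu\bF_\lambda,\bF_\mu\rangle\ne0$ implies $\mu\le\lambda+\nu^+$ and, by taking adjoints, $\lambda\le\mu+\nu^+$. Comparing partial sums gives $|\lambda-\mu|\le2\sum_j|\nu_j|$. Now expand $b$ in its Fourier series and use that $f(D)$ preserves $\bF_\lambda$.
\end{proof}

The \emph{gaps} of $\lambda\in\M$ are the numbers $\alpha\cdot\lambda$ with $\alpha$ simple. They identify $\M$ with a dense subset of the compact countable space
\[
\Mb=(\Z_{\ge0}\cup\{\infty\})^N .
\]
For $a\in\Mb$ let $I=I(a)$ be the set of simple roots with finite gap. Let $a^\circ\in\M$ be obtained by replacing the infinite gaps with $0$. If $a_n\in\M$ tends to $a$, then eventually $a_n=a^\circ+\nu_n$, where $\nu_n$ is fixed by $W_I$ and its other gaps tend to infinity. Put $\nu_n'=\nu_n+\rho-\rho^I$, which is also fixed by $W_I$.

The next proof adapts to the walls an argument that Ruijsenaars \cite{Rui} and van Diejen \cite{vD} used deep inside the Weyl chamber.

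\begin{prop}\label{szego}
Let $a_n\to a$. The phases of the $v_\lambda$ can be chosen, depending on $n$, so that the following holds. Let $X_n=\sum_sb_sf_{s,n}(D)$ be a finite sum with $b_s\in C(\T)$ and uniformly bounded $f_{s,n}$. Suppose that $\be X_n=\be X_n\be$ and that $f_{s,n}(\nu_n'+z)\to f_s(z)$ for all $z\in\R^N$. Then, with $X=\sum_sb_sf_s(D^I)$,
\[
\langle X_nv_{\nu_n+\kappa},v_{\nu_n+\kappa'}\rangle\to\langle Xv^I_\kappa,v^I_{\kappa'}\rangle\qquad(\kappa,\kappa'\in\M_I).
\]
\end{prop}

\begin{proof}
Put $\Xi=\prod_{\alpha\in R^+\setminus R_I^+}(1-e^{-\alpha})^{-g_\alpha}$. The map $\Psi_nf=e^{\nu_n}\Xi f$ is unitary from $\bK_I$ to $\bK$ and commutes with $W_I$. We first show that
\begin{equation}\label{asy}
\|F_{\nu_n+\mu}-\Psi_nF^I_\mu\|\to0\qquad(\mu\in\Z^N).
\end{equation}
Let $L_n$ be the span of the $e^\gamma$ with $\gamma\prec\nu_n+\mu$. Let $\omega\in\M$ have gaps $0$ on $I$ and $1$ elsewhere. Below, $\beta$ denotes a nonzero sum of roots from $R^+\setminus R_I^+$. The set of such sums is $W_I$-stable, and $\omega\cdot\beta>0$.

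The function $\Xi^{-1}$ is a product of positive powers of factors $1\pm e^{-\alpha}$. So it has an absolutely convergent expansion $1+\sum c_\beta e^{-\beta}$. Let $n$ be large and $\gamma\prec\nu_n+\mu$. Then
\[
\omega\cdot\gamma\le\omega\cdot\gamma^+\le\omega\cdot(\nu_n+\mu).
\]
If both are equalities, then $\gamma\in W_I\gamma^+$ and $\gamma-\nu_n\prec\mu$ in the order for $I$. Now $F^I_\mu$ is orthogonal to $e^{\mu'}$ whenever $\omega\cdot\mu'\ne\omega\cdot\mu$, since $\Phi_I$ is constant in the direction $\omega$. Therefore $F_\mu^I\perp e^{\gamma-\nu_n}\Xi^{-1}$, that is, $\Psi_nF^I_\mu\perp L_n$.

Next, $\Xi$ is a limit in $\bK$ of trigonometric polynomials $\Xi'=1+\sum c'_\beta e^{-\beta}$. To see this, replace each factor $1\pm e^{-\alpha}$ by $1\pm te^{-\alpha}$, let $t\uparrow1$ using dominated convergence, and truncate. Fix $\Xi'$. For large $n$, the dominant representative of each frequency of $e^{\nu_n}\Xi'F^I_\mu$ lies in its $W_I$-orbit. It follows that this polynomial belongs to $F_{\nu_n+\mu}+L_n$. Projecting onto $L_n^\perp$ gives
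\[
\|F_{\nu_n+\mu}-\Psi_nF_\mu^I\|\le\|\Xi'-\Xi\|\,\max|F_\mu^I| ,
\]
which proves (\ref{asy}).

For large $n$ the eigenvalue of $F_{\nu_n+\mu}$ is $\nu_n'$ plus that of $F^I_\mu$. Hence $\Psi_n^{-1}X_n\Psi_n\to X$ strongly. For $\sigma\notin W_I$ we have $|\sigma\nu_n-\nu_n|\to\infty$, so the Riemann--Lebesgue lemma gives
\begin{equation}\label{RL}
[W:W_I]\,\langle\be\Psi_nf,\Psi_nf'\rangle\to\langle\be_If,f'\rangle\qquad(f,f'\in\bK_I).
\end{equation}
By (\ref{asy}), the distance from $\Psi_nv^I_\kappa$ to $\bF_{\nu_n+\kappa}$ tends to $0$. With suitable phases, (\ref{RL}) then shows that $v_{\nu_n+\kappa}-[W:W_I]^{1/2}\be\Psi_nv^I_\kappa\to0$. Insert this in the matrix element, use $\be X_n\be=\be X_n$, and apply (\ref{RL}) again.
\end{proof}

\section{Commuting operators}\label{sect:ops}

We use the construction of Etingof, Felder, Ma and Veselov \cite{EFMV}. Let $s_j,s_{ij},s_{ij}^+$ be the reflections in $\epsilon_j,\epsilon_i-\epsilon_j,\epsilon_i+\epsilon_j$. In terms of the Jacobi theta functions, put
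\[
\varphi^r_\mu(z)=\frac{\theta_{r+1}(z-\mu)\,\theta_1'(0)}{\theta_{r+1}(z)\,\theta_1(-\mu)}\qquad(r=0,1,2,3).
\]
For a generic parameter $u\in\C^N$, the elliptic Dunkl operators
\begin{align*}
y_j(u)={}&\partial_j-\frac1{2\pi\ii}\sum_{r=0}^3g_r\varphi^r_{2u_j}(x_j)s_j\\
&-\frac g{2\pi\ii}\sum_{i\ne j}\bigl(\varphi^0_{u_j-u_i}(x_j-x_i)s_{ij}+\varphi^0_{u_j+u_i}(x_j+x_i)s^+_{ij}\bigr)
\end{align*}
commute \cite{BFV,EFMV}. So do the classical Dunkl elements of $\C(u)[z]\rtimes W$,
\[
y_j^c=z_j-\frac1{2\pi\ii}\Bigl(\frac{g_0+g_1+g_2+g_3}{2u_j}s_j+g\sum_{i\ne j}\Bigl(\frac{s_{ij}}{u_j-u_i}+\frac{s^+_{ij}}{u_j+u_i}\Bigr)\Bigr).
\]
Set $\chi(w,z)=\prod_j(w^2-z_j^2)$. We need two facts from \cite[Lemma 2.2, Theorem 3.1 and \S3.3]{EFMV}.
\begin{itemize}
\item The element $\chi^c(w;u,z):=\chi(w,y^c)$ lies in $\C(u)[w,z]$.
\item For $p\neq0$, the operator $\chi^c(w;u,y(u))$ has a limit as $u\to0$ through real values. The coefficients of the limit, as a polynomial in $w$, commute with each other and with $W$. On invariant functions they are differential operators, and the coefficient of $w^{2N-2}$ is $-H/4\pi^2$ up to an additive constant.
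\end{itemize}
(For real $u$, the unitary connection in \cite{EFMV} is the trivial one used here.)

Let $Y_j(u)=\Phi^{-1}y_j(u)\Phi$, and let $Q(w)=Q(w;p)$ be the limit of $\chi^c(w;u,Y(u))$. Define $H_k(p)$ on invariant functions as $(2\pi)^{2k}$ times the $k$-th power sum of the formal roots of $Q$ in the variable $w^2$, using Newton's identities. We adjust the constant so that $H_1=H$.

Any $W$-invariant differential operator with periodic coefficients that commutes with $H$ has constant principal symbol, by Berezin's lemma. It is therefore a polynomial in the $H_k$. So the joint spectral problem does not depend on this construction.

Let $\J=\{\pm1,\dots,\pm N\}$ and $z_{-j}=-z_j$. Put
\[
t_j(w,z)=w-z_j,\qquad t_S=\prod_{j\in S}t_j\quad(S\subset\J),
\]
so that $\chi=t_\J$. We will show that $Q$ is a combination of the $t_S(w,D)$, in which no factor is repeated. The first lemma is a known description of external zonotopal spaces \cite{AP,HR}, and we include a short proof.

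\begin{lem}\label{zono}
Let $X$ be a finite list of linear forms on a complex vector space, and let $h$ be a polynomial. Suppose that, for each vector $v$, the degree of $h$ in the direction $v$ is at most the number of forms in $X$ that do not vanish at $v$. Then $h$ is a linear combination of products of sublists of $X$.
\end{lem}

\begin{proof}
We use induction on the length of $X$. If all forms are zero, then $h$ is constant. Otherwise take $\ell\ne0$ in $X$. By induction, $h$ agrees on $\ker\ell$ with a combination $h_1$ of products from $X\setminus\ell$. The polynomial $(h-h_1)/\ell$ satisfies the hypothesis for $X\setminus\ell$, as one checks separately for $\ell(v)=0$ and $\ell(v)\ne0$. Apply the induction hypothesis again.
\end{proof}

Let $\mathcal D$ be either the ring of differential operators with meromorphic coefficients, with $z_j=\partial_j$, or the ring $\C(u)[z]$. An element of $\mathcal D[w]\rtimes W$ has the form $\sum_\sigma\sigma h_\sigma$ with $h_\sigma\in\mathcal D[w]$. Call it \emph{admissible} if each $h_\sigma$ is a sum of terms $c\,t_S(w,z)$, where $c$ is a function of $x$ (respectively $u$).

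\begin{lem}\label{adm}
Let $Y_j=z_j+\sum_\sigma\sigma c_{j\sigma}$ $(1\le j\le N)$ commute, where the $c_{j\sigma}$ are functions. Then every $t_S(w,Y)$ is admissible.
\end{lem}

\begin{proof}
As in the construction of Lax matrices in \cite{Cha}, left multiplication on $\bigoplus_\sigma\sigma\mathcal D[w]$ represents each element by a matrix over $\mathcal D[w]$. The $h_\sigma$ form one of its columns.

Fix $(w^0,z^0)\in\C^{N+1}$ and substitute $w+tw^0$, $z+tz^0$ in all entries. This is an automorphism, so the matrices $Y_j(t)=t\Lambda_j+Y_j(0)$ commute. Here $\Lambda_j$ is diagonal with entries $(\sigma z^0)_j$. Group the indices $\sigma$ into blocks by the value of $\sigma z^0$. Choose a linear combination $Y(t)=t\Lambda+Y(0)$ of the $Y_j(t)$ for which $\Lambda$ takes different values on different blocks.

Solving order by order, we find a formal series $G=1+O(t^{-1})$ such that $G^{-1}Y(t)G$ is block diagonal. Each $G^{-1}Y_j(t)G$ commutes with it and is therefore block diagonal too. Indeed, the leading coefficient of its off-diagonal part would commute with $\Lambda$.

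On the block of $z'\in Wz^0$, the factor $w+tw^0-G^{-1}Y_j(t)G$ equals $t(w^0-z'_j)+O(1)$. So the degree in $t$ of the product over $S$ is at most $\#\{j\in\J:t_j(w^0,z^0)\ne0\}$. Conjugation by $G$ does not raise the degree. Now apply Lemma \ref{zono} to each $h_\sigma$.
\end{proof}

\begin{prop}\label{normal}
For each $r<1$ there are functions $b_S(x;p)$, holomorphic near $\T\times\{|p|\le r\}$ and with $b_\J=1$, such that
\begin{equation}\label{nf}
\be\,Q(w;p)=\be\sum_{S\subset\J}b_S\,t_S(w,D)\qquad\text{on }C^\infty(\T).
\end{equation}
\end{prop}

\begin{proof}
Take $u=t\cdot(N,N-1,\dots,1)$ with small $t\ne0$. Let $\mathcal O$ be the ring of periodic functions that are holomorphic in $(x,p,t)$, for $x$ in a thin strip around $\T$, $p$ near $\{|p|\le r\}$ and small $t\ne0$. We have
\[
\Phi D_j\Phi^{-1}=\partial_j-\sum_{\alpha\in R^+}g_\alpha\alpha_j(1-e^{-\alpha})^{-1}s_\alpha .
\]
Near $\T$ its coefficients have the same simple poles and residues as those of $y_j$. By the product formulas for theta functions, $Y_j-D_j\in\mathcal O\rtimes W$.

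The commutators $[D_j,b]$ with $b\in\mathcal O$ lie in $\mathcal O\rtimes W$, and $\sigma D_j\sigma^{-1}$ differs from some $\pm D_{j'}$ by an element of $\C W$. So every element of the algebra generated by $\mathcal O$, $W$, $D$ and $w$ is a sum of terms $\sigma\,b\,w^mD^\beta$ with $b\in\mathcal O$.

Suppose such an element is admissible. Its top symbol, for the total degree in $w$ and $\partial$, has coefficients in $\mathcal O$. It is therefore a sum of terms $\sigma\,b\,t_S$ with $b\in\mathcal O$. The corresponding operators $\sigma\,b\,t_S(w,D)$ are admissible by Lemma \ref{adm}, and subtracting them lowers the degree. By induction, the element is a sum of such operators.

Lemma \ref{adm} for $y^c$ gives $\chi^c=\sum_Sc_S(u)t_S(w,z)$ with $c_\J=1$. Lemma \ref{adm} for $Y$ then shows that $X(w;t)=\chi^c(w;u,Y(u))$ is admissible, with top symbol $t_\J$. For $p\ne0$ its singularity at $t=0$ is removable, so $Q(w)$ is the mean of $X(w;t)$ over a small circle $|t|=t_0$. This formula also defines $Q$ at $p=0$, and the commutation relations persist there by continuity. Taking the mean and using $\be\sigma=\be$ gives (\ref{nf}).
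\end{proof}

A \emph{joint eigenfunction} will mean a nonzero $f\in C^\infty(\T)^W$ that is an eigenvector of all the $H_k(p)$.

\begin{prop}\label{typeA}
{\rm(i)} The closures of the $H_k(p)$, $p\in\Disc$, form holomorphic families of type (A) with compact resolvents, on the domain of $H_T^k$.

{\rm(ii)} The joint root subspaces of the $H_k(p)$ are finite-dimensional, consist of smooth functions, and span a dense subspace of $\bH$.

{\rm(iii)} If $p,l_2,l_3$ are real, the closures are selfadjoint and have an orthonormal basis of joint eigenfunctions. For $p=0$ and any $l_2,l_3$, the $v_\lambda$ are joint eigenfunctions.
\end{prop}

\begin{proof}
(i) By (\ref{nf}), $H_k(p)-(2\pi)^{2k}\sum_jD_j^{2k}$ is a finite sum of terms $\be\,b\,D^\beta$ of order less than $2k$, with $b$ holomorphic in $p$. These terms have relative bound zero with respect to $H_T^k$.

(ii) For $\zeta\ll0$ we have $(H(p)-\zeta)^{-1}=(H_T-\zeta)^{-1}X$ with $X\in\Sch$, by Lemma \ref{decay} and a Neumann series. So the resolvent gains two powers of $|\lambda|$, and the root vectors of $H(p)$ are smooth. Its root subspaces are thus invariant under the $H_k$ and split into joint root subspaces. By Keldysh's theorem \cite[Theorem V.10.1]{GK}, a bounded perturbation of a selfadjoint operator with resolvent in a Schatten class has a complete set of root vectors.

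(iii) Let $p,l_2,l_3$ be real. The identity $\varphi^r_\mu(-z)=-\varphi^r_{-\mu}(z)$ gives $Y_j(u)^*=Y_j(-\bar u)$ on smooth functions. The automorphism $s_\alpha\mapsto-s_\alpha$ fixes $\chi^c$, so $\chi^c$ is even in $u$ and has real coefficients. Hence $X(w;t)^*=X(\bar w;-\bar t)$ and $Q(w)^*=Q(\bar w)$. The $H_k$ are therefore symmetric, and they are selfadjoint by the Kato--Rellich theorem. They can be diagonalized together in each eigenspace of $H(p)$.

At $p=0$ we have $\varphi^0_\mu(z)=\pi(\cot\pi z-\cot\pi\mu)$ and $\varphi_\mu^1(z)=\varphi^0_\mu(z+\frac12)$, while $\varphi^2_\mu$ and $\varphi^3_\mu$ are constant. So $Y_j-D_j\in\C W$, and $Q(w;0)$ preserves each $\bF_\lambda$.
\end{proof}

\section{Perturbation in the unit disc}\label{sect:pert}

Fix $r<1$ and let $|p|<r$. Constants may depend on $r$, $N$ and the couplings, but not on $p$ or on any partition. We write $e_m$ for the $m$-th elementary symmetric function.

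Let $M\ge1$ and $|\mathrm{Im}\,w|=M$. For $0\le m\le2N$ consider the operator on $\bH$
\begin{gather}
Z_m(w)=\frac{M^m}{m!}Q^{(m)}(w)\,\chi(w,D)^{-1}=\be\sum_Sb_S\,f_{S,m}(w,D),\label{Z}\\
f_{S,m}=e_m(M/t_j:j\in S)\prod_{j\notin S}t_j^{-1}.\nonumber
\end{gather}
Since $|t_j|\ge M$ for real $z$, the terms with $S\ne\J$ are $O(1/M)$ in $\Sch$, by Lemma \ref{decay}. In particular $Z_0(w)=1+O(1/M)$ is invertible in $\Sch$ for large $M$. Then $Q(w)$ is bijective on $C^\infty(\T)^W$, and
\begin{equation}\label{B}
B_m(w):=Z_m(w)Z_0(w)^{-1}=\frac{M^m}{m!}Q^{(m)}(w)Q(w)^{-1}=B^0_m(w)+O(1/M)
\end{equation}
in $\Sch$. Here $B_m^0(w)$ is diagonal, with entries $e_m(M/t_j(w,\lambda+\rho):j\in\J)$ bounded by $4^N$. The bounded operators $B_m(w)$ are holomorphic in $p$. They commute with each other and, on smooth functions, with the $H_k$.

For $a\in\M$ put $w_i=(a+\rho)_i+\ii M$, and let $\beta_{im}$ be the entry of $B_m^0(w_i)$ at $\lambda=a$. Define
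\[
B_{a,i,m}=B_m(w_i),\qquad
A_a=\sum_{i=1}^N\sum_{m=1}^{2N}\bigl(B_m(w_i)-\beta_{im}\bigr)\bigl(B_m(\bar w_i)-\bar\beta_{im}\bigr).
\]
Let $A^0_a$ be the same expression with $B^0_m$ in place of $B_m$. It is diagonal, its entries $A^0_a(\lambda)$ are nonnegative, and $A_a^0(a)=0$.

\begin{lem}\label{match}
There is $c>0$, depending only on $N$, such that $A^0_a(\lambda)<c$ implies $|\lambda-a|\le M$.
\end{lem}

\begin{proof}
Put $\xi=a+\rho$ and $\xi'=\lambda+\rho$, and fix $i$. The numbers
\[
M/(w_i-\xi_j)=\bigl(\ii-(\xi_j-\xi_i)/M\bigr)^{-1}\qquad(j\in\J)
\]
lie in the closed unit disc. As an unordered family they depend uniformly continuously on their elementary symmetric functions. So for small $c$ there is a bijection $j\mapsto j'$ of $\J$ such that $|\xi_j-\xi'_{j'}|<M/4N$ whenever $|\xi_j-\xi_i|\le M$.

Surround each of the $2N$ points $\xi_j$ by an interval of radius $M/4N$. Each component of the union has length at most $M$ and contains some $\pm\xi_i$. By the above and by symmetry, it contains at least as many points $\xi'_j$ as points $\xi_j$. The totals agree, so these numbers are equal. Both lists are ordered in the same way, hence $|\xi_j-\xi_j'|\le M$ for all $j$.
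\end{proof}

By (\ref{B}) we can now fix $M$ so large that
\begin{equation}\label{small}
\|A_a-A_a^0\|_\Sch\le c/10\qquad(a\in\M,\ |p|<r).
\end{equation}
The next step is in the spirit of the method of limit operators \cite{RRS}.

\begin{prop}\label{limit}
For each $a\in\Mb$ there are matrices $B_{a,i,m}$, $A_a$, $A_a^0$ on $\M_{I(a)}$ with the following properties.

{\rm(i)} If $a_n\in\M$ tends to $a$, the corresponding matrices for $a_n$, translated by $-\nu_n$, converge to them entrywise. They obey the same bounds, and the $B_{a,i,m}$ and $A_a$ commute.

{\rm(ii)} Each joint eigenspace of the $B_{a,i,m}$ among the real-analytic vectors of $\bH_{I(a)}$ has dimension at most one.
\end{prop}

\begin{proof}
(i) Let $I=I(a)$. For $1\le i\le N$, let $\mathcal C=\mathcal C_i$ be the set of $j\in\J$ such that $z_j=z_i$ on the fixed space of $W_I$. For $a_n$ we have $w_i=(\nu_n')_i+w_i^\circ$, where $w^\circ_i=(a^\circ+\rho^I)_i+\ii M$. So $t_j(w_i,\nu_n'+z)$ equals $t_j(w_i^\circ,z)$ for $j\in\mathcal C$ and tends to infinity otherwise.

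Because $Q(w)$ and $\chi(w,D)$ commute with $W$, the sum in (\ref{Z}) satisfies the hypothesis of Proposition \ref{szego}. Hence $Z_m(w_i)$ converges entrywise to the operator on $\bH_I$
\begin{gather*}
\frac{M^m}{m!}Q_{\mathcal C}^{(m)}(w_i^\circ)\,t_{\mathcal C}(w_i^\circ,D^I)^{-1},\\
\text{where}\quad Q_{\mathcal C}(w)=\be_I\sum_{S\subset\mathcal C}b_{S\cup(\J\setminus\mathcal C)}\,t_S(w,D^I).
\end{gather*}
The same holds at $\bar w_i$. Entrywise convergence with a uniform bound in $\Sch$ is preserved by products and Neumann series. This proves (i). It also shows that, on smooth vectors,
\[
B_{a,i,m}=\frac{M^m}{m!}Q_{\mathcal C}^{(m)}(w_i^\circ)\,Q_{\mathcal C}(w^\circ_i)^{-1}.
\]

(ii) The polynomial $Q_{\mathcal C}$ is monic of degree $|\mathcal C|$, so $B_{a,i,|\mathcal C|}$ is a multiple of $Q_{\mathcal C}(w_i^\circ)^{-1}$. Hence all coefficients of all the $Q_{\mathcal C}(w)$ act as scalars on a joint eigenspace. The coefficient of $w^{|\mathcal C|-k}$ is $\pm e_k(D^I_j:j\in\mathcal C)$ plus terms $\be_Ib\,(D^I)^\beta$ of order less than $k$. The polynomials $e_k(z_j:j\in\mathcal C_i)$ generate $\C[z]^{W_I}$.

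We finish with an argument familiar from the theory of Heckman--Opdam functions. A joint eigenspace of dimension at least two contains some $f\ne0$ with $f(0)=0$. Let $h$ be the lowest homogeneous term of its Taylor series at $0$. It is $W_I$-invariant and has positive degree.

Each $D_j^I$ lowers the order of vanishing by at most one. On lowest terms it acts as $(2\pi\ii)^{-1}\nabla_j$, where $\nabla_j$ is the rational Dunkl operator of $W_I$ with multiplicities $g$ and $g_0$. The eigenvalue equations therefore give $q(\nabla)h=0$ for each generator $q$. The same then holds for every invariant $q$ without constant term, and in particular $\bar h(\nabla)h=0$. This is impossible, because Dunkl's form $(\bar h(\nabla)h)(0)$ is positive definite for nonnegative multiplicities \cite{Dun}.
\end{proof}

For $a\in\M$ we have $\mathcal C=\J$ and $Q_{\mathcal C}=Q$, so the $B_{a,i,m}$ and the $H_k$ have the same smooth joint eigenvectors.

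We will use an elementary fact. If a function on $\M$ has a limit at every point of $\Mb$, then its extension to $\Mb$ is continuous. We call a family of matrices $X_a$ \emph{localized} if
\[
|(X_a)_{\mu\lambda}|\le Ce^{-\eta(|\mu-a^\circ|+|\lambda-a^\circ|)}
\]
with $C$ independent of $a$ and $p$.

\begin{prop}\label{proj}
Every $p_0$ with $|p_0|<r$ is the centre of a disc $O$ on which there are holomorphic projections $P_a(p)$, $a\in\Mb$, with the following properties.

{\rm(i)} The family $P_a$ is localized, and $P_a$ is a spectral projection of $A_a$.

{\rm(ii)} If $a_n\in\M$ tends to $a$, then the translated $P_{a_n}$ tend to $P_a$ entrywise.

{\rm(iii)} Every joint root subspace of the $H_k(p)$ lies in $\Ran P_a(p)$ for some $a\in\M$.
\end{prop}

\begin{proof}
Let $K_a$ be the coordinate projection onto $\{\lambda:|\lambda-a^\circ|\le M\}$. Its rank is at most $(2M+1)^N$, and $A^0_a+cK_a\ge c$ by Lemma \ref{match}. By (\ref{small}), for $\mathrm{Re}\,\zeta<c/2$ the resolvent $G=(A_a+cK_a-\zeta)^{-1}$ exists and is uniformly bounded in $\Sch$. Put
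\[
\Upsilon_a(\zeta,p)=\det(1-cK_aGK_a).
\]
Where $\Upsilon_a\ne0$, we have
\begin{equation}\label{wood}
(A_a-\zeta)^{-1}=G+c\,GK_a(1-cK_aGK_a)^{-1}K_aG .
\end{equation}

The function $\Upsilon_a$ is uniformly bounded and holomorphic in $(\zeta,p)$. By Proposition \ref{limit} it is continuous in $a\in\Mb$, and so it is jointly continuous. It does not vanish at $\zeta=-3c$, where $\|cG\|<1$. Hence for each $a$ there is a circle $|\zeta|=\varrho\in[c/5,c/3]$ that contains no zero of $\Upsilon_a(\cdot,p_0)$.

The space $\Mb$ is compact and totally disconnected. So we can choose $\varrho$ as a locally constant function of $a$, together with a disc $O$, such that $|\Upsilon_a|$ has a uniform positive lower bound on these circles for $p\in O$. Let $P_a$ be the Riesz projection of $A_a$ for its circle. The first term of (\ref{wood}) integrates to zero. The second term is localized and converges entrywise. This proves (i) and (ii).

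For (iii), note that $A_a$ has a single eigenvalue $\zeta_a$ on a joint root subspace. Take a joint eigenfunction $f$ in that subspace, and choose $a\in\M$ so that the coefficient $f_a$ has the largest modulus. Since $A^0_a(a)=0$, (\ref{small}) gives
\[
|\zeta_af_a|=|((A_a-A^0_a)f)_a|\le(c/10)|f_a| .
\]
So $\zeta_a$ lies inside the circle.
\end{proof}

\begin{thm}\label{blocks}
For each $r<1$ there are constants $d$ and $C$ with the following property. For every complex $p$ with $|p|\le r$, there are subspaces ${\bf L}_a\subset\bH$ $(a\in\M)$ of dimension at most $d$, consisting of real-analytic functions and invariant under $H_1(p),\dots,H_N(p)$. Every $f\in\bH$ has a unique unconditionally convergent expansion $f=\sum_af^{(a)}$ with $f^{(a)}\in{\bf L}_a$, and
\[
C^{-1}\|f\|^2\le\sum_a\|f^{(a)}\|^2\le C\|f\|^2 .
\]
Thus the $H_k(p)$ are simultaneously similar to orthogonal direct sums of matrices of size at most $d$.
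\end{thm}

\begin{proof}
By compactness, after increasing $r$, it suffices to treat $p$ in one disc $O$. The projections $P_a$ $(a\in\M)$ commute with each other and with the $H_k$. Localization bounds their norms and their traces, hence their ranks. By Lemma \ref{decay} it also makes their ranges real-analytic.

Moreover $\|P_aP_b\|\le Ce^{-\eta|a-b|/2}$. A projection of norm less than one is zero, so $P_aP_b=0$ when $|a-b|$ exceeds some constant. Enumerate $\M$ and put
\[
\tilde P_a=P_a\prod_{b\text{ before }a}(1-P_b),\qquad{\bf L}_a=\Ran\tilde P_a .
\]
Only a bounded number of the factors matter, so the $\tilde P_a$ are uniformly bounded. They are localized because $\tilde P_a=P_a\tilde P_aP_a$. They annihilate each other. By Propositions \ref{proj}(iii) and \ref{typeA}(ii), their ranges span a dense subspace.

Localization gives $\|\tilde P_af\|\le C\sum_\lambda e^{-\eta|\lambda-a|}|f_\lambda|$. By Young's inequality, $\sum_a\|\tilde P_af\|^2\le C\|f\|^2$, and the same holds for the adjoints. For a finite sum $f=\sum f^{(a)}$ with $f^{(a)}\in{\bf L}_a$ we then obtain
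\[
\|f\|^2=\sum_a\langle f^{(a)},\tilde P_a^*f\rangle\le C\|f\|\Bigl(\sum_a\|f^{(a)}\|^2\Bigr)^{1/2}.
\]
So $f\mapsto(\tilde P_af)_a$ is an isomorphism of $\bH$ onto the orthogonal sum of the ${\bf L}_a$.
\end{proof}

A Riesz basis is the image of an orthonormal basis under a bounded invertible operator. Let
\[
\Sigma=\{p\in\Disc:\ \bH\text{ has no Riesz basis of joint eigenfunctions of the }H_k(p)\}.
\]

\begin{thm}\label{main}
{\rm(i)} The set $\Sigma$ is closed in $\Disc$ and at most countable, and $0\notin\Sigma$. If $l_2,l_3$ are real, then $\Sigma\cap(-1,1)=\emptyset$.

{\rm(ii)} Let $\Omega\subset\Disc\setminus\Sigma$ be a simply connected domain containing $0$. There is a norm-holomorphic family $U(p)$, $p\in\Omega$, of bounded invertible operators with $U(0)=1$ such that the $v_\lambda(p)=U(p)v_\lambda$ are joint eigenfunctions:
\[
H_k(p)v_\lambda(p)=E_{k,\lambda}(p)v_\lambda(p)\qquad(1\le k\le N,\ \lambda\in\M).
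\]
The $E_{k,\lambda}$ are holomorphic on $\Omega$, and the joint eigenvalues for different $\lambda$ never coincide. On each compact subset of $\Omega$ there are $C,\eta'>0$ such that, for all $\lambda$ and $\mu$,
\[
|\langle v_\lambda(p),v_\mu\rangle|\le Ce^{-\eta'|\lambda-\mu|},\qquad|E_{1,\lambda}(p)-E_{1,\lambda}(0)|\le C .
\]
If $l_2,l_3$ are real and $\Omega\cap\R$ is an interval, then $U(p)$ is unitary for real $p$.
\end{thm}

\begin{proof}
Work first on a disc $O$ from Proposition \ref{proj}. For $\theta\in\C^{2N^2}$ put $B_\theta=\sum_{i,m}\theta_{im}B_{a,i,m}$. Let $\Delta_a(p,\theta)$ be the discriminant of the characteristic polynomial of $B_\theta$ on $\Ran P_a(p)$, with $\Delta_a=1$ if the rank is at most one.

The traces of $B_\theta^nP_a$ are continuous in $a\in\Mb$, by localization and dominated convergence. In particular the rank of $P_a$ is locally constant. Hence $\Delta_a(p,\theta)$ is jointly continuous, and it is holomorphic in $p$. We claim that
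\begin{equation}\label{char}
\Sigma\cap O=\{p\in O:\ \Delta_a(p,\cdot)\equiv0\text{ for some }a\in\Mb\}.
\end{equation}

Suppose $p\in O\setminus\Sigma$. For $a\in\M$, the operators $B_\theta$ and $P_a$ are diagonal in a fixed Riesz basis. So for every polynomial $q$,
\[
\|q(B_\theta)P_a\|\le C\max\{|q(s)|:\ s\text{ an eigenvalue of }B_\theta\text{ on }\Ran P_a\},
\]
with $C$ independent of $a$ and $q$. Now let $a\in\Mb$, and take $a_n\in\M$ tending to $a$. The eigenvalues converge because the traces do. Choose $q$ with simple roots at the distinct eigenvalues for $a$. In the limit we get $q(B_\theta)P_a=0$.

Thus the commuting operators $B_{a,i,m}$ are diagonalizable on $\Ran P_a$. This range consists of real-analytic vectors, so their joint spectrum on it is simple by Proposition \ref{limit}(ii). Hence $\Delta_a(p,\cdot)\not\equiv0$.

Conversely, suppose $\Delta_a(p,\cdot)\not\equiv0$ for all $a\in\Mb$. By compactness there are a disc $O'$ around $p$, a number $\delta>0$ and finitely many vectors $\theta$ such that, for each $a$, one of them satisfies $|\Delta_a(\cdot,\theta)|\ge\delta$ on $O'$. The eigenvalues of this $B_\theta$ on $\Ran P_a$ are bounded in size and in number. They are therefore uniformly separated, and they are holomorphic on $O'$.

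Lagrange interpolation now splits each $P_a$ into uniformly bounded holomorphic projections of rank one. For $a\in\M$, multiply these by $\tilde P_a$ and discard the zero products. We obtain holomorphic rank one projections $\Pi_s$ on $O'$ which annihilate each other and sum to $1$. Each is localized at some $a$, and boundedly many belong to each $a$. Their ranges are spanned by joint eigenfunctions, and after normalization these form a Riesz basis by the proof of Theorem \ref{blocks}. So $O'\cap\Sigma=\emptyset$. This proves (\ref{char}), and also that $\Sigma$ is closed.

(i) Since $\Mb$ is countable, (\ref{char}) leaves two possibilities. Either some $\Delta_a$ vanishes identically in $(p,\theta)$, and then $O\subset\Sigma$. Or each $a$ contributes a discrete set, and then $\Sigma\cap O$ is countable. As $r<1$ was arbitrary, $\Disc$ is the disjoint union of two open sets: the interior of $\Sigma$, and the set of points near which $\Sigma$ is countable. By Proposition \ref{typeA}(iii) we have $0\notin\Sigma$, so the second set is all of $\Disc$. Hence $\Sigma$ is countable. The statement on real $p$ also follows from Proposition \ref{typeA}(iii).

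(ii) By Proposition \ref{limit}(ii), the ranges of the $\Pi_s$ are exactly the joint eigenspaces, and the joint eigenvalues are distinct. So the set $\{\Pi_s(p)\}$ does not depend on our choices, and
\[
\Gamma(p)=\sum_s\Pi_s'(p)\Pi_s(p)
\]
is well defined on $\Disc\setminus\Sigma$. By Cauchy's estimate the derivatives $\Pi_s'$ are localized. Hence $\Gamma$ is locally a holomorphic function with values in $\Sch$, for a smaller $\eta$.

Following Kato \cite[II-\S4.2]{Kat}, solve $U'=\Gamma U$, $U(0)=1$ on $\Omega$. The solution is invertible. On compact sets, $U$ and $U^{-1}$ are bounded in $\Sch$ for a suitable $\eta$, which gives the first estimate. Differentiating $\Pi_s\Pi_t=\delta_{st}\Pi_s$ gives $[\Gamma,\Pi_s]=\Pi_s'$, so $U^{-1}\Pi_sU$ is locally constant. At $p=0$ the $\Pi_s$ are the coordinate projections. Therefore each $U(p)v_\lambda$ is a joint eigenfunction.

Its eigenvalues $E_{k,\lambda}=\langle U^{-1}H_kUv_\lambda,v_\lambda\rangle$ are holomorphic. Since $U^{-1}HU$ is diagonal, we have $E_{1,\lambda}'=\langle U^{-1}V'Uv_\lambda,v_\lambda\rangle$. This is bounded uniformly in $\lambda$, which gives the second estimate. Finally, for real $p,l_2,l_3$ the $\Pi_s$ are selfadjoint. Then $\Gamma+\Gamma^*=\sum_s\Pi_s'=0$, and $U$ is unitary.
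\end{proof}

\begin{cor}\label{conv}
All the functions $E_{k,\lambda}(p)$ and $v_\lambda(p)$ are holomorphic on
\[
\Omega_*=\{p\in\Disc:\ [0,p]\cap\Sigma=\emptyset\},
\]
which is $\Disc$ with at most countably many radial slits removed. Let $r_0>0$ be the distance from $0$ to $\Sigma\cup\partial\Disc$. Then all their power series converge for $|p|<r_0$. For each $r<r_0$, the $n$-th coefficients $(n\ge1)$ of $E_{1,\lambda}$ and of $v_\lambda(p)$ are bounded by $Cr^{-n}$, with $C$ independent of $\lambda$.

If $l_2,l_3$ are real, then $\Omega_*\supset(-1,1)$. If moreover $\Sigma\ne\emptyset$, then $r_0$ is the exact radius of convergence of the operator series $U(p)$.
\end{cor}

\begin{proof}
The set $\Omega_*$ is open and star-shaped, so Theorem \ref{main} and Cauchy's estimates give all but the last claim. Suppose the series for $U$ converged on a larger disc. The identities $U(\bar p)^*U(p)=U(p)U(\bar p)^*=1$ would persist there. So $U(p_1)$ would be invertible at a point $p_1\in\Sigma$ with $|p_1|=r_0$. By continuity, $U(p_1)$ would diagonalize the resolvents of all the $H_k(p_1)$. This contradicts $p_1\in\Sigma$.
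\end{proof}

\section{Comments}\label{sect:comm}

The set $\Sigma$ can be infinite for every $N$. Take $l=l_0=l_1=l_2=0$ and $l_3=5$, and write $\wp'^2=4\wp^3-\gamma_2\wp-\gamma_3$. For $N=1$, evaluate $f_1=\wp'$ and $f_2=\wp\wp'$ at $x+\tau/2$. Divided by the ground state $\sin\pi x\cos\pi x$, these functions are even, periodic and real-analytic. Before conjugation by the ground state, a direct computation gives
\[
Hf_1=18f_2,\qquad Hf_2=\tfrac32\gamma_2f_1 .
\]
So $H$ has a Jordan block whenever $\gamma_2(\tau)=0$, that is, on the whole modular orbit of $e^{2\pi\ii/3}$. For $N>1$, Slater determinants with $N-1$ further one-particle eigenfunctions give a Jordan block at the same nomes. Branch points of eigenvalues of the Lam\'e operator are studied in \cite{Tak2}.

The constants $d$ and $r_0$ depend on $N$ and on the couplings, and we have not estimated them. Formula (\ref{char}) suggests that Jordan blocks of the limit models produce accumulation points of $\Sigma$ inside $\Disc$ when $N\ge2$, but we have not proved this. Complex values of $l,l_0,l_1$ would need a new argument, since the orthogonality in Proposition \ref{jacobi} is then lost.

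\end{document}
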